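\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SI}{\mathcal{I}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Formal Poisson homology of the Lefschetz singularity]{A short computation of the formal Poisson homology of the Lefschetz singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

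\begin{document}

\begin{abstract}
Toussaint and Zeiser found explicit unique representatives for the formal Poisson homology of the real Poisson structure attached to the Lefschetz singularity. We give a short, self-contained proof of their theorem, with the same representatives. In suitable complex coordinates the Poisson structure is diagonal, and its complex breaks into finite-dimensional pieces, each of which is acyclic or has zero differential.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a Poisson structure on a manifold $M$, that is, a bivector field whose Schouten bracket with itself is zero. It gives rise to two complexes. Multivector fields with Lichnerowicz's differential $[\pi,\cdot]$ compute the \emph{Poisson cohomology} \cite{Lic77}, whose low degrees govern Casimir functions, symmetries and deformations. Differential forms with the operator
\[
\delta_\pi:=\iota_\pi\dif-\dif\iota_\pi
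\]
of Koszul \cite{Kos85} and Brylinski \cite{Bry88} compute the \emph{Poisson homology}. If $\dif\iota_\pi\mu=0$ for a volume form $\mu$, then contraction with $\mu$ identifies the two theories in complementary degrees (see e.g.\ \cite{LPV13}). At a zero of $\pi$ one can replace smooth coefficients by formal power series. The resulting \emph{formal} groups are known for several families of singularities \cite{Mon02,Pic06,Pel09}.

We consider the local model for the Poisson structures that Lefschetz fibrations induce on four-manifolds \cite{GSV15}. On $\R^4$ put
\[
f_1:=x_1^2-x_2^2+x_3^2-x_4^2,\qquad f_2:=2(x_1x_2+x_3x_4),\qquad
\mu:=\dif x_1\wedge\dif x_2\wedge\dif x_3\wedge\dif x_4 .
\]

\begin{definition}
The Poisson structure $\pi$ of the Lefschetz singularity is determined by
\begin{equation}\label{eq:def}
\pi(\dif g,\dif h)\,\mu=\dif g\wedge\dif h\wedge\dif f_1\wedge\dif f_2\qquad\text{for all functions } g,h.
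\end{equation}
\end{definition}

Let $\Omega^\bullet$ be the space of forms with coefficients in $\SR:=\R[[x_1,\dots,x_4]]$, and let $H_\bullet(\R^4,\pi)$ be the homology of $(\Omega^\bullet,\delta_\pi)$. We write $\SC:=\R[[f_1,f_2]]$ and
\begin{align*}
\zeta_1&:=\tfrac12(-x_3\dif x_1+x_4\dif x_2+x_1\dif x_3-x_2\dif x_4),\\
\zeta_2&:=\tfrac12(-x_4\dif x_1-x_3\dif x_2+x_2\dif x_3+x_1\dif x_4).
\end{align*}
Our purpose is to give a simple proof of the following theorem of Toussaint and Zeiser.

\begin{theorem}[{\cite[Theorem 1.2]{TZ24}}]\label{thm:main}
Let $p,q,p_j,q_j$ range over $\SC$ and let $a_l,b_l$ range over $\R[[x_2^2,x_4]]$. Set
\[
a:=\sum_{l=1}^4a_lx_l\qquad\text{and}\qquad b:=\sum_{l=1}^4b_lx_l .
\]
The following $k$-forms are cycles, and every class in $H_k(\R^4,\pi)$ is obtained from exactly one choice of the coefficients that occur:
\begin{itemize}
\item for $k=0$,
\[ p+a; \]
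\item for $k=1$,
\[ \sum_{j=1}^2\big(p_j\zeta_j+q_j\,\dif f_j\big)+\dif a+b\,\dif f_1; \]
\item for $k=2$,
\[ p\,\zeta_1\wedge\zeta_2+q\,\dif f_1\wedge\dif f_2+\sum_{j=1}^2\big(p_j\,\dif(f_1\zeta_j)+q_j\,\dif\zeta_j\big)+\dif a\wedge\dif f_1; \]
\item for $k=3$,
\[ \sum_{j=1}^2\big(p_j\,\zeta_2\wedge\dif\zeta_j+q_j\,\dif f_1\wedge\dif\zeta_j\big); \]
\item for $k=4$,
\[ p\,\mu. \]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} corrected an earlier computation in \cite{BV20}. The only previous proof we know is the original one \cite[Sections 3--7]{TZ24}. It computes a division group in the sense of de Rham and Saito, finds all cycles by means of standard bases and induction, counts dimensions with Hilbert--Poincar\'e series, and then shows that no nonzero representative is a boundary. None of these steps is needed here.
\end{remark}

The two consequences drawn in \cite[Corollaries 1.4 and 1.5]{TZ24} also have short proofs in our setting. The first concerns the choice of volume form in \eqref{eq:def}.

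\begin{corollary}\label{cor:volume}
For every $g\in\SR$ with $g(0)\neq0$ there is $g_0\in\SC$ with $g_0(0)=g(0)$ such that the volume forms $g\mu$ and $g_0\mu$ define formally equivalent Poisson structures.
\end{corollary}

The second concerns the de Rham differential, which anticommutes with $\delta_\pi$ and so acts on homology.

\begin{corollary}\label{cor:deRham}
The cohomology of $(H_\bullet(\R^4,\pi),\dif)$ is $\R$ in degree $0$ and vanishes in all other degrees.
\end{corollary}

\subsection*{Strategy of the proof of Theorem \ref{thm:main}}

We choose complex linear coordinates with $f_1+if_2=uv$. Then $\pi$ is a constant multiple of $X\wedge\bar X$, where $X=u\partial_u-v\partial_v$. On forms of a fixed multidegree in $u,v,\bar u,\bar v$, the operator $\delta_\pi$ is contraction with one vector field, so it is either zero or acyclic. This computes the homology. What remains is to recognize the representatives in the theorem, which is a change of basis. The only outside tool is Cartan's formula.

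Splitting the complex of a \emph{diagonal} Poisson structure $\{y_j,y_l\}=c_{jl}y_jy_l$ by multidegree is a known technique. Monnier \cite{Mon02} computed the formal Poisson cohomology of such structures; see also Hong \cite{Hon16}. For homology see Launois and Richard \cite{LR07}, and for the quantum analogue see Wambst \cite{Wam93}. Proposition \ref{prop:homology} is an instance of this technique, and we prove it directly. Real Poisson structures that are diagonal in holomorphic and antiholomorphic coordinates were studied by Caine and Givens \cite{CG17}, who computed the algebraic $H^0$ and $H^1$ in the generically nondegenerate case. The factorization of $\pi$ into two commuting vector fields appears, in real form, in \cite[Section 2.3]{TZ24}, where it serves to discuss deformations. Our contribution is to observe that it makes the Lefschetz structure diagonal over $\C$, and to derive the real representatives of Theorem \ref{thm:main} from this.

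\subsection*{Organization of the paper}

Section \ref{sec:interpretation} explains what the representatives mean; nothing later depends on it. Section \ref{sec:prelim} sets up the coordinates and the grading, Section \ref{sec:homology} computes the homology, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. The corollaries are proved in Sections \ref{sec:volume} and \ref{sec:deRham}.

\section{An interpretation of the representatives}\label{sec:interpretation}

The terms in Theorem \ref{thm:main} fall into two families. The \emph{first family} consists of the terms with coefficients in $\SC$. The group $\mathrm{SO}(2,\C)$ acts on $\R^4=\C^2$ preserving $f_1$ and $f_2$, and this family will turn out to consist of all invariant forms.

The \emph{second family} consists of the terms involving $a$ and $b$. It comes from complex zeros of $\pi$. The origin is the only real zero, but on the complexification of $\R^4$ the bivector vanishes along the plane
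\[
P:=\{x_1=ix_2,\ x_3=ix_4\}
\]
and along its conjugate. Pullback to $P$ will identify the second family with the formal holomorphic forms on $P$ modulo the invariant ones. This is why it occurs only in degrees $0$, $1$ and $2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Diagonal coordinates}

Put
\[
z:=x_1+ix_2,\qquad w:=x_3+ix_4,\qquad u:=z+iw,\qquad v:=z-iw .
\]
The functions $u,v,\bar u,\bar v$ are a basis of the complex-valued linear functions on $\R^4$. Hence $\Omega_\C:=\Omega\otimes_\R\C$ is the algebra of formal forms in four independent variables $u,v,\bar u,\bar v$. We have
\begin{equation}\label{eq:fzeta}
f:=f_1+if_2=z^2+w^2=uv,\qquad
\zeta:=\zeta_1+i\zeta_2=\tfrac12(z\,\dif w-w\,\dif z)=\tfrac i4(u\,\dif v-v\,\dif u),
\end{equation}
and
\begin{equation}\label{eq:identities}
\dif\zeta=\tfrac i2\,\dif u\wedge\dif v,\qquad
\dif f\wedge\zeta=f\,\dif\zeta,\qquad
\dif u\wedge\dif v\wedge\dif\bar u\wedge\dif\bar v=16\mu .
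\end{equation}
The vector fields
\[
X:=u\partial_u-v\partial_v\qquad\text{and}\qquad \bar X=\bar u\partial_{\bar u}-\bar v\partial_{\bar v}
\]
commute and annihilate $f_1$ and $f_2$. We use the convention $\iota_{Y\wedge Z}=\iota_Z\iota_Y$; the opposite one only changes the sign of $\delta_\pi$.

\begin{lemma}\label{lem:delta}
We have $\pi=-8i\,X\wedge\bar X$ and
\begin{equation}\label{eq:delta}
\delta_\pi=8i\,(\iota_X\Lie_{\bar X}-\iota_{\bar X}\Lie_X).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:def} says that $\iota_\pi\mu=\dif f_1\wedge\dif f_2$. Since $\iota_X(\dif u\wedge\dif v)=\dif f$, we get from \eqref{eq:identities}
\[
16\,\iota_{\bar X}\iota_X\mu=-\dif f\wedge\dif\bar f=2i\,\dif f_1\wedge\dif f_2,
\]
which gives the formula for $\pi$. By Cartan's formula,
$\iota_{\bar X}\iota_X\dif-\dif\iota_{\bar X}\iota_X=\iota_{\bar X}\Lie_X-\Lie_{\bar X}\iota_X$. Finally $\Lie_{\bar X}$ commutes with $\iota_X$ because $[\bar X,X]=0$.
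\end{proof}

\subsection{Multidegrees}

A \emph{monomial form} is a monomial in $u,v,\bar u,\bar v$ times a wedge product of some of their differentials. Its \emph{multidegree} $\alpha=(\alpha_1,\dots,\alpha_4)\in\N_0^4$ lists its degrees in $u,v,\bar u,\bar v$, where a variable and its differential both count once. Let $K_\alpha$ be the span of the monomial forms of multidegree $\alpha$, so that $\Omega_\C=\prod_\alpha K_\alpha$. The operators $\dif$, $\iota_X$ and $\iota_{\bar X}$ act factor by factor, and on $K_\alpha$ the two Lie derivatives are scalars:
\begin{equation}\label{eq:weights}
\Lie_X=m:=\alpha_1-\alpha_2,\qquad \Lie_{\bar X}=n:=\alpha_3-\alpha_4 .
\end{equation}
We group the factors into four subspaces,
\begin{equation}\label{eq:splitting}
\Omega_\C=\SI_\C\oplus\SN\oplus\overline{\SN}\oplus\SA,
\end{equation}
as follows:
\begin{itemize}
\item $\SI_\C$, the space of \emph{invariant} forms, is the product of the $K_\alpha$ with $m=n=0$;
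\item $\SN$ is the product of those with $m\neq0$ and $\alpha_3=\alpha_4=0$;
\item $\overline{\SN}$ is the product of those with $n\neq0$ and $\alpha_1=\alpha_2=0$;
\item $\SA$ is the product of all the others.
\end{itemize}
Conjugation preserves $\SI_\C$ and $\SA$ and exchanges $\SN$ with $\overline{\SN}$. We write $\SI:=\SI_\C\cap\Omega$ for the real invariant forms, and a superscript denotes the form degree. The next two lemmas describe $\SI_\C$ and $\SN$.

\begin{lemma}\label{lem:invariant}
The module $\SI_\C$ is free over $\C[[f,\bar f]]=\SC\otimes_\R\C$, with basis the sixteen forms
\[
\eta\wedge\bar\theta,\qquad \eta,\theta\in\{1,\ \dif f,\ \zeta,\ \dif\zeta\}.
\]
\end{lemma}

\begin{proof}
The monomial forms in $u,v$ with $\alpha_1=\alpha_2$ are the products of a power of $f=uv$ with one of
\[
1,\quad v\,\dif u,\quad u\,\dif v,\quad \dif u\wedge\dif v .
\]
Each invariant monomial form is, in a unique way, such a form times the conjugate of another. So the lemma holds with these four forms in place of $1,\dif f,\zeta,\dif\zeta$. By \eqref{eq:fzeta} and \eqref{eq:identities} the two lists are bases of the same complex vector space.
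\end{proof}

\begin{lemma}\label{lem:N}
We have $\SN^3=\SN^4=0$, and the following maps are bijective:
\[
\SN^0\oplus\SN^0\to\SN^1,\quad (g,h)\mapsto\dif g+h\,\dif f,
\qquad\qquad
\SN^0\to\SN^2,\quad h\mapsto\dif h\wedge\dif f .
\]
\end{lemma}

\begin{proof}
Forms in $\SN$ involve only $u$ and $v$, so $\SN^3=\SN^4=0$ and $\SN^2=\SN^0\,\dif u\wedge\dif v$. By \eqref{eq:weights}, $\Lie_X$ is invertible on $\SN$. Since $\dif h\wedge\dif f=X(h)\,\dif u\wedge\dif v$, the second map is bijective. Since $\Lie_X=\dif\iota_X+\iota_X\dif$, the complex $(\SN,\dif)$ is exact. Thus for $\eta\in\SN^1$ there is exactly one $h\in\SN^0$ such that $\eta-h\,\dif f$ is closed, and then exactly one $g\in\SN^0$ with $\eta-h\,\dif f=\dif g$.
\end{proof}

\section{Homology of the Poisson differential}\label{sec:homology}

Let $\rho:\Omega_\C\to\SN$ be the projection given by \eqref{eq:splitting}.

\begin{proposition}\label{prop:homology}
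Invariant forms are cycles, and for every $k$ the projection $\rho$ induces an exact sequence of real vector spaces
\[
0\longrightarrow\SI^k\longrightarrow H_k(\R^4,\pi)\overset{\rho}{\longrightarrow}\SN^k\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:delta} and \eqref{eq:weights}, each $K_\alpha$ is a subcomplex, on which
\[
\delta_\pi=8i\,\iota_V\qquad\text{with}\qquad V:=nX-m\bar X .
\]
This operator is zero on $\SI_\C$, where $m=n=0$. It is zero on $\SN$, where $n=0$ and $\iota_{\bar X}=0$, and likewise on $\overline{\SN}$.

Now let $K_\alpha$ be a factor of $\SA$. After conjugating if necessary, we may assume $m\neq0$. As $K_\alpha$ is not a factor of $\SN$, it has positive degree in some variable $y\in\{\bar u,\bar v\}$. Every monomial form in $K_\alpha$ then contains $y$ or $\dif y$, so the operator $\sigma:=\frac{\dif y}{y}\wedge\cdot$ creates no pole and maps $K_\alpha$ to itself. It satisfies
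\[
\iota_V\sigma+\sigma\iota_V=\frac{V(y)}{y}=\pm m\neq0 .
\]
Hence $K_\alpha$ is acyclic, and so is the product $\SA$. The boundaries in $\Omega_\C$ are therefore exactly the cycles in $\SA$. Since $\delta_\pi$ is real, a real form with a complex primitive also has a real one.

By \eqref{eq:splitting}, the real cycles are the sums $\eta+\nu+\bar\nu+\gamma$ with $\eta\in\SI$, $\nu\in\SN$ and $\gamma$ a real cycle in $\SA$. We have shown that such a sum is a boundary if and only if $\eta=\nu=0$. As $\rho$ sends it to $\nu$, the proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The forms $a$, $\dif a+b\,\dif f_1$ and $\dif a\wedge\dif f_1$ are cycles. Indeed, $\delta_\pi$ vanishes on functions and anticommutes with $\dif$, and \eqref{eq:delta} gives $\delta_\pi(\eta\wedge\dif f_1)=\delta_\pi(\eta)\wedge\dif f_1$. By Proposition \ref{prop:homology}, it therefore suffices to check two statements in each degree $k$:
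\begin{enumerate}
\item[(A)] the forms multiplied by $p,q,p_j,q_j$ in Theorem \ref{thm:main} are a $\SC$-basis of $\SI^k$;
\item[(B)] as the coefficients $a_l,b_l$ that occur vary, the image under $\rho$ of the remaining terms takes each value in $\SN^k$ exactly once.
\end{enumerate}

For (A) we use Lemma \ref{lem:invariant}. Note that if a basis of $\SI^k_\C=\SI^k\otimes_\R\C$ consists of real forms and conjugate pairs, then replacing each pair by its real and imaginary parts gives a $\SC$-basis of $\SI^k$.

For (B), let $r$ be the homomorphism of differential algebras that sets $\bar u$, $\bar v$ and their differentials to zero. Then $\rho$ is $r$ followed by deletion of the invariant terms. As $r(\dif f_1)=\frac12\dif f$ is invariant, we have
\begin{equation}\label{eq:rho}
\rho(\dif\eta)=\dif\rho(\eta),\qquad \rho(\eta\wedge\dif f_1)=\tfrac12\,\rho(\eta)\wedge\dif f .
\end{equation}

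\subsection{Degree 0}

Lemma \ref{lem:invariant} gives $\SI^0=\SC$, which is (A). For (B), put $s:=r(x_2)$ and $t:=r(x_4)$. Since $r$ kills $\bar z$ and $\bar w$ and fixes $z$ and $w$,
\[
r(x_1)=is,\qquad r(x_3)=it,\qquad z=2is,\qquad w=2it,\qquad f=-4(s^2+t^2).
\]
Let $B:=\C[[s^2,t]]$. The last formula shows that $B=\C[[f,t]]$, and so
\[
\C[[u,v]]=\C[[s,t]]=sB\oplus B=sB\oplus tB\oplus\C[[f]] .
\]
Deleting the invariant terms maps $\C[[u,v]]$ onto $\SN^0$ with kernel $\C[[f]]$, hence maps $sB\oplus tB$ bijectively onto $\SN^0$. On the other hand,
\[
r(a)=s\cdot(a_2+ia_1)(s^2,t)+t\cdot(a_4+ia_3)(s^2,t),
\]
and this takes each value in $sB\oplus tB$ exactly once as the real series $a_1,\dots,a_4$ vary. Thus
\begin{equation}\label{eq:bijection}
\R[[x_2^2,x_4]]^4\longrightarrow\SN^0,\qquad (a_1,\dots,a_4)\mapsto\rho(a),\qquad\text{is bijective.}
\end{equation}

\subsection{Degree 1}

The forms $\zeta$, $\dif f$ and their conjugates are a basis of $\SI^1_\C$, which gives (A). By \eqref{eq:rho},
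\[
\rho(\dif a+b\,\dif f_1)=\dif\rho(a)+\tfrac12\,\rho(b)\,\dif f,
\]
so (B) follows from \eqref{eq:bijection} and Lemma \ref{lem:N}.

\subsection{Degree 2}

A basis of $\SI^2_\C$ consists of
\[
\tfrac i2\,\zeta\wedge\bar\zeta=\zeta_1\wedge\zeta_2,\qquad
\tfrac i2\,\dif f\wedge\dif\bar f=\dif f_1\wedge\dif f_2,\qquad
\dif\zeta,\qquad \dif\bar f\wedge\zeta,
\]
and the conjugates of the last two forms. By \eqref{eq:identities},
\[
\dif(f_1\zeta)=\tfrac12\,\dif\bar f\wedge\zeta+\big(f_1+\tfrac12f\big)\,\dif\zeta .
\]
So we may replace $\dif\bar f\wedge\zeta$ and its conjugate by $\dif(f_1\zeta)$ and its conjugate, which gives (A). By \eqref{eq:rho} we have $\rho(\dif a\wedge\dif f_1)=\frac12\,\dif\rho(a)\wedge\dif f$, so (B) follows from \eqref{eq:bijection} and Lemma \ref{lem:N}.

\subsection{Degrees 3 and 4}

Here $\SN^k=0$, so only (A) has to be checked. A basis of $\SI^3_\C$ consists of $\bar\zeta\wedge\dif\zeta$, $\dif\bar f\wedge\dif\zeta$ and their conjugates. The $3$-forms $\zeta\wedge\dif\zeta$ and $\dif f\wedge\dif\zeta$ involve only $u$ and $v$, so they vanish. Hence
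\[
\zeta_2\wedge\dif\zeta=\tfrac i2\,\bar\zeta\wedge\dif\zeta\qquad\text{and}\qquad
\dif f_1\wedge\dif\zeta=\tfrac12\,\dif\bar f\wedge\dif\zeta .
\]
The real and imaginary parts of the left-hand sides are the four forms in the theorem. Finally, $\SI^4_\C$ has the basis $\frac14\,\dif\zeta\wedge\dif\bar\zeta=\mu$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Corollary \ref{cor:volume}}\label{sec:volume}

We use Moser's method \cite{Mos65}. Let $g_0\in\SC$ be the invariant part of $g$. Every monomial of $g-g_0$ has $m\neq0$ or $n\neq0$, so $g-g_0=X(h_1)+\bar X(h_2)$ for complex series $h_1,h_2$ without constant term. The real vector field $Y:=\operatorname{Re}(h_1X+h_2\bar X)$ vanishes to second order at the origin and annihilates $f_1$ and $f_2$. Since $\mu$ is invariant, $\dif\iota_Y\mu=(g-g_0)\mu$.

The series $g_\tau:=g_0+\tau(g-g_0)$ has constant term $g(0)$ for all $\tau$, so it is invertible. The formal flow $\phi_\tau$ of the time-dependent vector field $-Y/g_\tau$ preserves $f_1$ and $f_2$, and
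\[
\frac{\dif}{\dif\tau}\,\phi_\tau^*(g_\tau\mu)=\phi_\tau^*\big((g-g_0)\mu-\dif\iota_Y\mu\big)=0 .
\]
Thus $\phi_1^*(g\mu)=g_0\mu$, and by \eqref{eq:def} the map $\phi_1$ identifies the two Poisson structures.\qed

\section{Proof of Corollary \ref{cor:deRham}}\label{sec:deRham}

By the proof of Proposition \ref{prop:homology}, the complexification of $(H_\bullet(\R^4,\pi),\dif)$ is the product of the complexes $(K_\alpha,\dif)$ that are not factors of $\SA$. Contraction with the Euler vector field $E=\sum_lx_l\partial_{x_l}$ preserves $K_\alpha$, and there $\dif\iota_E+\iota_E\dif=\alpha_1+\dots+\alpha_4$. So only the constants $K_0=\C$ contribute to the cohomology.\qed

\end{document}
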